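\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_p}

\begin{document}

\title[Symmetric free boundaries for the $p$-Laplacian]{Full regularity of symmetric free boundaries for the $p$-Laplacian and the $p(x)$-Laplacian in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the one-phase free boundary problem for the $p$-Laplacian, with no flatness or Lipschitz assumption on the free boundary. We first prove that, for every $1<p<\infty$, axially symmetric minimizers have analytic free boundaries in dimensions $n\le5$. In every dimension their singular points are isolated and have a unique, homogeneous blow up. Then we show that a single reflection is enough in $\R^3$ when $1<p\le2$: even entire minimizers are half-plane solutions. No Weiss type formula is used. We apply these results to the $p(x)$-Laplacian with right hand side.
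\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the singularities of the one-phase problem
\begin{equation}\label{fb}
\begin{cases}
\Delta_{p(x)}u:=\operatorname{div}(|\nabla u|^{p(x)-2}\nabla u)=f&\text{in }\{u>0\},\\
|\nabla u|=g&\text{on }F(u):=\partial\{u>0\}\cap\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a domain. Nonnegative local minimizers of
\begin{equation}\label{Jx}
\int_\Omega\Big(\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}+fv\Big)dx
\end{equation}
solve \eqref{fb} with $g=(p\lambda/(p-1))^{1/p}$, see \cite{LW}. Ferrari and Lederman proved that $F(u)$ is $C^{1,\alpha}$ if it is flat \cite{FL1}, and also if it is a Lipschitz graph \cite{FL2}. The question left open by these results is when such hypotheses can be removed. A blow up reduces it to a constant exponent, that is, to the functional
\begin{equation}\label{J}
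J(v)=\int\big(|\nabla v|^p+(p-1)\chi_{\{v>0\}}\big)dx ,
\end{equation}
for which the free boundary condition is $|\nabla u|=1$.

For $p=2$ the theory begins with Alt and Caffarelli \cite{AC}. The monotonicity formula of Weiss \cite{W} shows that blow ups are cones. Minimizing cones are flat for $n=3$ \cite{CJK}, for $n=4$ \cite{JS} and, by the recent preprint \cite{OA}, for $n\le6$. An axially symmetric singular minimizer exists for $n=7$ \cite{DJ}. Axially symmetric stable solutions were classified for $n\le5$ by Fern\'andez-Real and Ros-Oton \cite{FR}.

Much less is known for $p\ne2$. Danielli and Petrosyan \cite{DP1} proved regularity outside a set of $\mathcal H^{n-1}$ measure zero. Full regularity was obtained in the plane for $p>2-\varepsilon$ in \cite{DP2}, and in low dimensions for $p$ close to $2$, by compactness, in \cite{P}. Karakhanyan \cite{K} studied nonlinear Lagrangians under further assumptions on the free boundary, and exhibited a double cone solution which is not a minimizer. The best general result is due to De Rosa, Neumayer and Yu \cite{DNY}: for every $p$, there are no singular points if $n=2$, and the singular set has dimension less than $n-2$ if $n\ge3$. This does not exclude singular points in $\R^3$, even on an axis of symmetry.

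There are two obstacles. No substitute for the formula of Weiss is known, so blow ups are not known to be homogeneous. Moreover, the linearized operator loses its ellipticity as $p\to1$ and as $p\to\infty$. We overcome both for symmetric minimizers. Our main results are the following (see Section \ref{prel} for the definitions).

\begin{thm}[Axial symmetry implies regularity]\label{main1}
Let $1<p<\infty$ and $3\le n\le5$. The free boundary of every axially symmetric minimizer of \eqref{J} is an analytic hypersurface. Every axially symmetric entire minimizer is a half-plane solution.
\end{thm}

\begin{thm}[Uniqueness and homogeneity of blow ups]\label{main2}
Let $1<p<\infty$ and $n\ge3$, and let $u$ be an axially symmetric minimizer of \eqref{J}. The singular points of $F(u)$ lie on the axis and are isolated. At each of them the blow up is unique, and it is the double cone solution $U_{n,p}$ of Definition \ref{dc}.
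\end{thm}

\begin{thm}[One reflection implies regularity in $\R^3$]\label{main3}
Let $1<p\le2$ and $n=3$. Every entire minimizer of \eqref{J} which is even in $x_3$ is a half-plane solution. Consequently, the free boundary of any minimizer which is even in $x_3$ is analytic in a neighborhood of the plane $\{x_3=0\}$.
\end{thm}

In Section \ref{appl} we extend these regularity results to \eqref{Jx}. We also show that axially symmetric data admit a minimizer with smooth free boundary, and we deduce regularity at a flat Neumann wall in $\R^3$, where no symmetry is assumed.

We do not settle the problem for minimizers with no symmetry. Nor do we claim that the bound $n\le5$ is optimal for a given $p$; for $p=2$ it is not.

Let us describe the three ingredients of the proofs.

The first replaces the monotonicity formula with a Sturm type argument. We compare $u$ with its own dilations. Minimality forces the nodal domains of the difference to reach a fixed sphere, and only boundedly many can arrive there. Hence $u$ cannot oscillate from scale to scale along the axis, and unique continuation gives homogeneity. The idea of deducing convergence from a bound on sign changes comes from the theory of one dimensional parabolic equations \cite{M,An}.

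The second is an instability proof for $U_{n,p}$ which is uniform in $p$. As in \cite{CJK}, we test the second variation with functions of critical homogeneity. The new point is a change of variables which turns the problem into a string with monotone density. Two known solutions of the linearized equation then bound the mass of the string, and stability implies
\[
\kappa\tanh\kappa\ge1,\qquad \kappa=\frac{(n-2)\pi}{4\sqrt{n-1}} .
\]
This inequality does not involve $p$, and it fails exactly for $n\le5$.

The third is a competitor for even minimizers, $u(x',\sqrt{x_3^2+\sigma^2})$, which cuts out a slab. When the resulting inequalities are averaged in $\sigma$, cost and gain cancel exactly, and a scale invariant estimate remains. Competitors built from translations are classical in dimension two, see for instance \cite{SV}. Here the removal of the slab gains one dimension.

The paper is organized as follows. Section \ref{prel} contains definitions and preliminary facts. In Section \ref{cones} we classify axially symmetric cones and prove their instability. Section \ref{sturm} is devoted to the Sturm type argument, and Section \ref{even} to the estimate for even minimizers. The main theorems are proved in Section \ref{reg}, and applications are given in Section \ref{appl}. Appendix \ref{app} contains a Phragm\'en--Lindel\"of type lemma.

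\subsection{Assumptions}
Until Section \ref{appl}, $p\in(1,\infty)$ is constant. In Theorem \ref{var} we assume, as in \cite{FL2}, that $p\in C^1(\Omega)$ is Lipschitz with $1<p_{\min}\le p\le p_{\max}<\infty$, that $f\in C(\Omega)\cap L^\infty(\Omega)$, and that $\lambda\in C^{0,\beta}(\Omega)$ lies between two positive constants.

\section{Basic definitions, notation and preliminaries}\label{prel}

\noindent{\bf Notation.} We write $x=(x',x_n)$ and $\rho=|x'|$. The \emph{axis} is the line $\{\rho=0\}$. A function is \emph{axially symmetric} if it depends only on $(\rho,x_n)$; we then also regard it as a function on the \emph{meridian half-plane}. We set
\[
k=p-1,\qquad N=n-2,\qquad q=|\nabla u|,\qquad \nu=\nabla u/q,\qquad \dot u=x\cdot\nabla u-u .
\]

\begin{defn}
A \emph{minimizer} in an open set $\Omega$ is a nonnegative $u\in W^{1,p}_{\rm loc}(\Omega)$ which minimizes $J$ with respect to compactly supported perturbations. An \emph{entire minimizer} is a minimizer in $\R^n$ with $F(u)\neq\emptyset$, and $\M$ is the class of entire minimizers. A \emph{half-plane solution} is a function $((x-x_0)\cdot e)^+$ with $|e|=1$.

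\emph{Blow ups} and \emph{blow downs} at $x_0$ are locally uniform limits of $u(x_0+r_jx)/r_j$, with $r_j\to0$ and $r_j\to\infty$ respectively. A point of $F(u)$ is \emph{regular} if some blow up at it is a half-plane solution, and \emph{singular} otherwise.
\end{defn}

We recall the basic theory from \cite{DP1}; for analyticity see also \cite{KN}.

\begin{thm}\label{DP}
Let $u$ be a minimizer in $\Omega$.
\begin{enumerate}
\item $u$ is locally Lipschitz, and $p$-harmonic in $\{u>0\}$. If $x_0\in F(u)$ and $B_{2r}(x_0)\subset\Omega$, then, with constants depending on $n$ and $p$,
\[
\|\nabla u\|_{L^\infty(B_r(x_0))}\le C,\qquad \sup_{B_r(x_0)}u\ge cr,\qquad |\{u=0\}\cap B_r(x_0)|\ge cr^n .
\]
\item Locally uniform limits of minimizers are minimizers, and the free boundaries converge locally in the Hausdorff distance.
\item If $0\in F(u)$ and $u$ is close enough to a half-plane solution in $B_1$, then $F(u)\cap B_{1/2}$ is an analytic graph with a uniform $C^{1,\alpha}$ bound. Near each of its points $u=\tilde u^+$, with $\tilde u$ analytic and $|\nabla\tilde u|=1$ on $F(u)$.
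\end{enumerate}
\end{thm}

\begin{thm}[\cite{DNY}]\label{plane}
If $n=2$, every free boundary point of a minimizer is regular.
\end{thm}

A $p$-harmonic function is $C^{1,\alpha}$, and it is analytic where its gradient does not vanish \cite{L}. Near such points the strong comparison principle holds, uniform convergence of solutions implies smooth convergence, and $u$, $\dot u$, $\partial_iu$ solve the linearized equation
\begin{equation}\label{lin}
\operatorname{div}(q^{p-2}\mathcal A\nabla\varphi)=0,\qquad\mathcal A=I+(k-1)\,\nu\otimes\nu .
\end{equation}
By the maximum principle, no component of $\{u>0\}$ is compactly contained in $\Omega$. Finally, inner variations give, for every compactly supported Lipschitz field $Y$,
\begin{equation}\label{inner}
\int\big(E\operatorname{div}Y-p\,q^{p-2}\,\nabla u\cdot DY\,\nabla u\big)dx=0,\qquad E:=q^p+k\chi_{\{u>0\}} .
\end{equation}

\begin{lem}\label{down}
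Let $U\in\M$. If the origin is a regular point for some blow down of $U$, or if $U$ depends on only two variables, then $U$ is a half-plane solution.
\end{lem}

\begin{proof}
In the first case, a diagonal argument gives radii $R_j\to\infty$ along which the blow down is a half-plane solution. By Theorem \ref{DP}(3), the normal to $F(U)$ in $B_{R_j/4}$ has H\"older seminorm at most $CR_j^{-\alpha}$. So $F(U)$ is a hyperplane, and $U$ has on it the Cauchy data of a half-plane solution. The two functions agree by analytic continuation. In the second case, $U$ is a minimizer in the plane, as one sees by using competitors on long cylinders. Theorem \ref{plane} then reduces this case to the first one.
\end{proof}

\begin{lem}\label{ax}
Let $n\ge3$, and let $u$ be an axially symmetric minimizer in $\R^n$ or in a ball centered on the axis, with $F(u)\ne\emptyset$.
\begin{enumerate}
\item Every point of $F(u)$ off the axis is regular.
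\item Off the axis, the critical points of $u$ in $\{u>0\}$ are isolated in the meridian half-plane. Hence, if the axis and the critical points are removed from a component $\mathcal C$ of $\{u>0\}$, what remains is a connected dense open set $\mathcal C^*$ on which $u$ is analytic.
\item $F(u)$ contains no segment of the axis.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Blow ups at such points depend on two variables, and Lemma \ref{down} applies.

(2) In the meridian half-plane we have $\operatorname{div}(\rho^N|\nabla u|^{p-2}\nabla u)=0$. Also, $u$ is not constant on $\mathcal C$, since it vanishes on part of $\partial\mathcal C$. By \cite{AS}, nonconstant solutions of $\operatorname{div}((B\nabla u\cdot\nabla u)^{(p-2)/2}B\nabla u)=0$ in a planar domain, with $B$ Lipschitz and positive definite, have isolated critical points. We take $B=\rho^{2N/p}I$.

(3) Suppose that a segment $I$ of the axis lies in $F(u)$. Let $\eta\ge0$ be a cutoff function equal to $1$ near $I$, and use \eqref{inner} with
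\[
Y=\eta\,\frac{(x',0)}{\max\{\rho,\varepsilon\}^{N+1}} .
\]
The terms containing $\nabla\eta$, and the integral over $\{\rho<\varepsilon\}$, are bounded independently of $\varepsilon$. In $\{\rho>\varepsilon\}$ the field $(x',0)\rho^{-N-1}$ is divergence free, so the remaining term is $pN\int\eta\,q^{p-2}u_\rho^2\rho^{-N-1}dx$. Let $m=\max\{p,2\}$. Since $q$ is bounded, $|u_\rho|^m\le Cq^{p-2}u_\rho^2$. Since $u=0$ on $I$, Jensen's inequality gives $(u/\rho)^m\le\rho^{-1}\int_0^\rho|u_\rho|^m$. Letting $\varepsilon\to0$ we get, for some $\delta>0$,
\begin{equation}\label{hardy}
\int_I\int_0^\delta\Big(\frac u\rho\Big)^m\frac{d\rho}\rho\,dx_n\le\int_I\int_0^\delta|u_\rho|^m\,\frac{d\rho}\rho\,dx_n<\infty .
\end{equation}
On the other hand, by Theorem \ref{DP}(1), every meridian half-disc of small radius $r$ centered on $I$ contains a disc of radius $cr$ on which $u\ge cr$. On that disc $\rho\ge c'r$, because $u\le C\rho$. Hence each strip $\{c'r\le\rho\le r\}$ contributes a fixed positive amount to the left hand side of \eqref{hardy}, a contradiction.
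\end{proof}

\section{Axially symmetric cones}\label{cones}

In this section $n\ge3$. We write $\rho=r\cos\theta$ and $x_n=r\sin\theta$, with $|\theta|\le\pi/2$. A function $U=r\,w(\theta)$ with $w>0$ is $p$-harmonic if and only if
\begin{equation}\label{ode}
\Big(1+(k-1)\frac{w'^2}{w^2+w'^2}\Big)(w''+w)+N(w-w'\tan\theta)=0 .
\end{equation}

\begin{defn}\label{dc}
Let $w$ be the solution of \eqref{ode} with $w(0)>0$ and $w'(0)=0$. If $w$ has a first zero $\theta_0\in(0,\pi/2)$, we multiply $w$ by a constant so that $w'(\theta_0)=-1$. The \emph{double cone solution} $U_{n,p}$ is equal to $r\,w(\theta)$ for $|\theta|<\theta_0$, and to zero elsewhere.
\end{defn}

\begin{lem}\label{zonal}
Let $U$ be axially symmetric and $p$-harmonic near a point of the axis. If $U=cx_n$ on the axis, with $c\neq0$, then $U=cx_n$ near that point.
\end{lem}

\begin{proof}
Since $\nabla U\ne0$ on the axis, $U$ is analytic near the point. Suppose that $U-cx_n\not\equiv0$, and let $P=\sum_jc_j\rho^{2j}t^{d-2j}$ be its leading Taylor polynomial, where $t$ is the coordinate along the axis. Then $\Delta_{x'}P+kP_{tt}=0$, that is,
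\[
2(j+1)(2j+N+1)\,c_{j+1}=-k(d-2j)(d-2j-1)\,c_j .
\]
As $P$ vanishes on the axis, $c_0=0$. So $P=0$, a contradiction.
\end{proof}

\begin{prop}\label{class}
Let $U\in\M$ be axially symmetric, and suppose that $\dot U=0$ on a nonempty open subset of $\{U>0\}$. Then $U$ is a half-plane solution or $U=U_{n,p}$.
\end{prop}

\begin{proof}
By Lemma \ref{ax}(2), $\dot U=0$ on a whole component $\mathcal C$ of $\{U>0\}$. So $U/r$ is constant along rays in $\mathcal C$. Thus $\mathcal C$ is a cone and $U=r\,w(\theta)$ in $\mathcal C$.

{\it Case I. $\mathcal C$ contains half of the axis}, say the lower half. By Lemma \ref{zonal} and analytic continuation, $\mathcal C=\{x_n<0\}$ and $U=c|x_n|$ there. By Lemma \ref{PL}(2) there is no other component. The free boundary condition gives $c=1$.

{\it Case II. $\mathcal C=\{\theta_-<\theta<\theta_+\}$.} By Lemma \ref{ax}(3) we have $|\theta_\pm|<\pi/2$. By Lemma \ref{ax}(1), $w$ is analytic on $[\theta_-,\theta_+]$ and $q(\theta_\pm)=1$. We define $\gamma\in[-\pi/2,\pi/2]$, $A$ and $D$ by
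\[
w=q\cos\gamma,\qquad w'=-q\sin\gamma,\qquad A=1+(k-1)\sin^2\gamma,\qquad D=\cos\gamma+\tan\theta\sin\gamma .
\]
Then $\gamma(\theta_\pm)=\pm\pi/2$, and \eqref{ode} becomes
\begin{equation}\label{sys}
\gamma'=1+\frac{ND\cos\gamma}{A},\qquad(\log q)'=\frac{ND\sin\gamma}{A}.
\end{equation}
By the first equation, $D\cos\theta=\cos(\theta-\gamma)$ solves a linear homogeneous first order equation. It is positive where $\gamma=0$, so $D>0$ throughout. We may therefore use $\gamma$ as the independent variable:
\[
\frac{d\theta}{d\gamma}=\frac{A}{A+ND\cos\gamma},\qquad\frac{d\log q}{d\gamma}=\frac{ND\sin\gamma}{A+ND\cos\gamma}.
\]
The pair $\tilde\theta(\gamma)=-\theta(-\gamma)$, $\tilde q(\gamma)=q(-\gamma)$ solves the same system. If $\theta(0)>0$, uniqueness for the first equation gives $\theta>\tilde\theta$ on $[0,\pi/2]$. For $0<\gamma<\pi/2$, the right hand side of the second equation is strictly increasing in $\theta$. So $q(\pi/2)>\tilde q(\pi/2)$, which is impossible because both are equal to $1$. The case $\theta(0)<0$ is symmetric.

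Hence $w'(0)=0$, and $U=U_{n,p}$ in $\mathcal C$. Any other component would lie in one of the cones $\{\pm x_n\ge\rho\tan\theta_0\}$, and this is excluded by Lemma \ref{PL}(3).
\end{proof}

\begin{prop}\label{unst}
If $3\le n\le5$, then $U_{n,p}$ is not a minimizer, for any $1<p<\infty$.
\end{prop}

\begin{proof}
Suppose that $U=U_{n,p}$ is a minimizer, and let $\mathcal C=\{U>0\}$. Away from the origin, $U$ is analytic up to $\partial\mathcal C$ and $\nabla U\ne0$. So the second variation formula (\cite{CJK} for $p=2$, \cite[Section 2.2]{DNY} for a general integrand) gives
\begin{equation}\label{stab}
Q(\varphi):=\int_{\mathcal C}q^{p-2}\mathcal A\nabla\varphi\cdot\nabla\varphi\,dx+k\int_{\partial\mathcal C}U_{\nu\nu}\,\varphi^2\,d\mathcal H^{n-1}\ge0
\end{equation}
for Lipschitz $\varphi$ with compact support in $\R^n\setminus\{0\}$. The natural boundary condition for $Q$ is $\varphi_\nu=U_{\nu\nu}\varphi$. It is satisfied by $\partial_nU$, because $q=1$ on $\partial\mathcal C$ implies $D^2U\,\nu=U_{\nu\nu}\nu$ there.

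\smallskip
{\it Step I. Separation of variables.} We keep the notation of \eqref{sys}. Since $\nu=\cos\gamma\,e_r-\sin\gamma\,e_\theta$, for axially symmetric $\varphi$ we have
\[
\mathcal A\nabla\varphi\cdot\nabla\varphi=A\Big(\frac{\varphi_\theta}r-\tau\varphi_r\Big)^2+\frac kA\,\varphi_r^2,\qquad\tau:=\frac{(k-1)\sin\gamma\cos\gamma}{A}.
\]
We introduce a modified radius and a weight,
\[
d=r\exp\int_0^\theta\tau,\qquad\omega(\theta)=q^{k-1}\cos^N\theta\,\exp\Big(-N\int_0^\theta\tau\Big).
\]
Both are even in $\theta$. By \eqref{sys},
\begin{equation}\label{omega}
(\log\omega)'=\frac{N(k-1)\sin\gamma\,(\cos\gamma+\tan\theta\sin\gamma)}{A}-N\tan\theta-N\tau=-\frac{N\tan\theta}{A}.
\end{equation}
Let
\[
S=\int_0^{\theta_0}\frac{d\theta}{A\omega},\qquad s=\frac1S\int_0^\theta\frac{d\theta}{A\omega}\in[-1,1],\qquad m(s)=kS^2\omega^2 .
\]
By \eqref{omega}, the function $m$ is even and \emph{decreasing on $[0,1]$}.

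For $\varphi=h(d)\,y(s)$ we have $\varphi_\theta/r-\tau\varphi_r=h\,y_\theta/r$. Therefore, up to a positive factor,
\begin{equation}\label{sep}
Q(\varphi)=\int_0^\infty\Big[h^2\Big(\int_{-1}^1y'^2\,ds-b\big(y(1)^2+y(-1)^2\big)\Big)+t^2h'^2\int_{-1}^1m\,y^2\,ds\Big]t^{N-1}dt ,
\end{equation}
where $h=h(t)$, and $b$ is a constant because $U_{\nu\nu}$ is homogeneous of degree $-1$. In the same variables, $d^a\,y(s)$ solves \eqref{lin} if and only if
\begin{equation}\label{string}
y''+a(a+N)\,m\,y=0 ,
\end{equation}
and the natural boundary condition reads $y'(\pm1)=\pm b\,y(\pm1)$.

\smallskip
{\it Step II. Two solutions of the linearized equation.} The function $\partial_nU$ is odd in $s$, nonzero, and solves \eqref{lin} with $a=0$. By \eqref{string} it is a multiple of $s$. Since it satisfies the boundary condition, $b=1$.

The function $U$ itself solves \eqref{lin} with $a=1$. It is positive in $\mathcal C$ and vanishes on $\partial\mathcal C$. Thus $N+1$ is the first Dirichlet eigenvalue of $-y''$ on $(-1,1)$ with weight $m$. We test with $\cos(\pi s/2)$. Both $m$ and $\cos^2(\pi s/2)$ decrease on $[0,1]$, so Chebyshev's integral inequality gives
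\[
\frac{\pi^2}8\ge(N+1)\int_0^1m\cos^2\frac{\pi s}2\,ds\ge\frac{N+1}2\int_0^1m\,ds .
\]
That is,
\begin{equation}\label{mass}
\frac{N^2}4\int_0^1m\,ds\le\kappa^2,\qquad\kappa=\frac{N\pi}{4\sqrt{N+1}} .
\end{equation}

\smallskip
{\it Step III. Conclusion.} In \eqref{sep} take $h(t)=t^{-N/2}\zeta(\varepsilon\log t)$, with $\zeta$ a nonzero compactly supported function, and let $\varepsilon\to0$. For every even $y$ we obtain
\[
y(1)^2\le\int_0^1\Big(y'^2+\frac{N^2}4\,m\,y^2\Big)ds .
\]
We choose $y=\cosh\kappa s$. Now $y^2$ increases and $m$ decreases, so Chebyshev's inequality and \eqref{mass} yield
\[
\cosh^2\kappa\le\int_0^1(y'^2+\kappa^2y^2)\,ds=\kappa\sinh\kappa\cosh\kappa .
\]
Hence $\kappa\tanh\kappa\ge1$. But for $N\le3$ we have $\kappa\le3\pi/8<1.18$ and $\tanh1.18<0.83$. So $\kappa\tanh\kappa<0.98$, a contradiction.
\end{proof}

\section{A Sturm type argument}\label{sturm}

In this section $n\ge3$, and $u$ is an axially symmetric minimizer in $B_2$ with $0\in F(u)$. For $1<\mu<2$ we set
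\[
u_\mu(x)=\frac{u(\mu x)}\mu,\qquad w_\mu=u_\mu-u .
\]
Both $u$ and $u_\mu$ are minimizers in $B_1$.

\begin{lem}\label{nodal}
Let $B\subset\subset B_1$ be a ball. No component of $\{w_\mu>0\}$ or of $\{w_\mu<0\}$ is contained in $B$.
\end{lem}

\begin{proof}
Let $\{v_1,v_2\}=\{u,u_\mu\}$, and suppose that $G\subset B$ is a component of $\{v_2>v_1\}$. The set $G$ is invariant under rotations about the axis. Put
\[
v=v_1+(v_2-v_1)\chi_G,\qquad\hat v=v_2-(v_2-v_1)\chi_G .
\]
On any domain containing $\overline B$ we have $J(v)+J(\hat v)=J(v_1)+J(v_2)$. Since $v_1$ and $v_2$ are minimizers, so is $v$.

Let $\mathcal C$ be the component of $\{v>0\}$ which contains $G$. It is not compactly contained in $B_1$, so $v=v_1$ on an open part of it. Since $v\ge v_1$, the strong comparison principle shows that $\{v=v_1\}$ is open in the set $\mathcal C^*$ of Lemma \ref{ax}(2). It is also closed, and $\mathcal C^*$ is connected and dense in $\mathcal C$. So $v=v_1$ in $\mathcal C$, a contradiction.
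\end{proof}

\begin{lem}\label{count}
Assume that $\dot u$ vanishes identically on no open subset of $\{u>0\}$. There are a ball $B\subset\subset B_1$, centered on the axis and containing the origin, and numbers $M$ and $\mu_0>1$, such that $w_\mu$ changes sign at most $M$ times on the meridian half-circle of $\partial B$, for all $1<\mu<\mu_0$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the open set formed by the interior points of $\{u=0\}$, the noncritical points in $\{u>0\}$ and the regular points of $F(u)$. By Lemma \ref{ax}, $\mathcal G$ misses only countably many points of the open meridian half-plane.

The set $\mathcal G$ also meets both halves of the axis inside $B_{1/4}$. Indeed, if $u\not\equiv0$ on one of these segments, then $u(0)=0$ gives a point of it with $u>0$ and $\partial_nu\ne0$. If $u\equiv0$ on the segment, Lemma \ref{ax}(3) gives an interior point of $\{u=0\}$. So there is a family of concentric spheres enclosing the origin, with radii filling an interval, whose poles lie in $\mathcal G$. All but countably many of them are contained in $\mathcal G$.

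Cover $\mathcal G\cap\overline{\{u>0\}}$, in the meridian plane, by countably many discs on which $u=\tilde u^+$ with $\tilde u$ analytic. By assumption, $\psi=x\cdot\nabla\tilde u-\tilde u$ is not identically zero in any of them, so its zero set has measure zero. By Fubini's theorem we can choose a sphere $\partial B\subset\mathcal G$ such that none of these functions $\psi$ vanishes on an arc of its half-circle. All their zeros on the half-circle then have finite order.

As $\mu\to1$, $(\tilde u_\mu-\tilde u)/(\mu-1)$ converges smoothly to $\psi$. By Rolle's theorem, each point of the half-circle in $\overline{\{u>0\}}$ has a neighborhood in which $\tilde u_\mu-\tilde u$ has boundedly many zeros on the half-circle, for $\mu$ close to $1$. There $w_\mu=\tilde u_\mu^+-\tilde u^+$ either vanishes or has the sign of $\tilde u_\mu-\tilde u$. Near the remaining points $w_\mu=0$ for $\mu$ close to $1$. We conclude by compactness.
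\end{proof}

We now attach a number to each scale. Every sphere $\partial B_r$ meets $\{u>0\}$. Denoting by $\angle(x)\in[0,\pi]$ the angle between $x$ and $e_n$, we define
\[
\Theta(r)=
\begin{cases}
u(re_n)/r&\text{if }u(re_n)>0,\\
-\inf\{\angle(x):|x|=r,\ u(x)>0\}&\text{if }u(re_n)=0 .
\end{cases}
\]
This function is bounded near $r=0$. It is lower semicontinuous, because $\{u>0\}$ is open.

\begin{lem}\label{limit}
Under the assumption of Lemma \ref{count}, $\Theta(r)$ has a limit as $r\to0$.
\end{lem}

\begin{proof}
We work in the closed meridian half-disc of the ball $B$ of Lemma \ref{count}, and with radii so small that $\overline{B_r}\subset B$.

\smallskip
{\it Step I. Paths.} Suppose that $\Theta(\mu r)>\Theta(r)$. Then there is an arc of $\partial B_r$, starting at $re_n$, on which $w_\mu\ge0$ and which ends at a point where $w_\mu>0$. Indeed, if $\Theta(\mu r)>0$, the point $re_n$ alone will do. Otherwise there is $x\in\partial B_r$ with $u_\mu(x)>0$ and $\angle(x)<-\Theta(r)$, and $u$ vanishes on the arc from $re_n$ to $x$.

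By Lemma \ref{nodal}, we can continue this arc inside $\{w_\mu>0\}$ until it first meets $\partial B$. We call the resulting path $\Gamma_r$. If $\Theta(\mu r)<\Theta(r)$, we define $\Gamma_r$ in the same way with the signs reversed.

\smallskip
{\it Step II. Counting.} Let $1<\mu<\mu_0$, and let $r_1>r_2>\dots>r_l$ be radii at which $\Theta(\mu r)-\Theta(r)$ has alternating strict signs. The paths $\Gamma_{r_i}$ and $\Gamma_{r_{i+1}}$ are disjoint: their initial arcs have different radii, and the strict sign on the rest of each path is incompatible with the sign on the other path.

Disjoint paths in a closed disc cannot have interlacing endpoints on its boundary. So the final points of $\Gamma_{r_1},\dots,\Gamma_{r_l}$ appear in this order along the half-circle, and $w_\mu$ has alternating signs at them. Hence $l\le M+1$.

\smallskip
{\it Step III. Conclusion.} Suppose that $\liminf\Theta<a<b<\limsup\Theta$. Choose small radii
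\[
s_1>t_1>s_2>\dots>t_{M+1}>s_{M+2},\qquad\Theta(s_i)>b,\qquad\Theta(t_i)<a .
\]
By lower semicontinuity, $\Theta>b$ near each $s_i$. If $\mu$ is close enough to $1$, then for every $i$ the progression $\{\mu^jt_i\}_{j\in\mathbb Z}$ contains a point of $(t_i,s_i)$ and a point of $(s_{i+1},t_i)$ at which $\Theta>b$.

Telescoping along the progression, we find $r\in[t_i,s_i)$ with $\Theta(\mu r)>\Theta(r)$, and $r\in(s_{i+1},t_i)$ with $\Theta(\mu r)<\Theta(r)$. This gives $2M+2$ alternating radii, contradicting Step II.
\end{proof}

\begin{prop}\label{homog}
Every blow up $U$ of $u$ at the origin satisfies $\dot U=0$ on a nonempty open subset of $\{U>0\}$.
\end{prop}

\begin{proof}
Suppose first that $\dot u=0$ on an open subset of $\{u>0\}$. By Lemma \ref{ax}(2), $\dot u=0$ on a component $\mathcal C$ of $\{u>0\}$. Then $tx\in\mathcal C$ and $u(tx)=tu(x)$ for all $x\in\mathcal C$ and $0<t\le1$. So $U=u$ in $\mathcal C$, and we are done.

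Otherwise, let $\Theta_0\ge-\pi$ be the limit given by Lemma \ref{limit}. We distinguish three cases.

{\it Case I. $\Theta_0>0$.} Then $U=\Theta_0x_n$ on the upper half of the axis, and Lemma \ref{zonal} applies.

{\it Case II. $\Theta_0=0$.} Then $u(re_n)=o(r)$ and $\operatorname{dist}(re_n,\{u>0\})=o(r)$. By the nondegeneracy in Theorem \ref{DP}(1), the upper half of the axis lies in $F(U)$. This contradicts Lemma \ref{ax}(3).

{\it Case III. $\Theta_0<0$.} Then $U=0$ on $\{\angle(x)\le-\Theta_0\}$. Since $U\not\equiv0$, we have $-\Theta_0<\pi$. By Theorem \ref{DP}(2), the conical surface $\{\angle(x)=-\Theta_0\}$ lies in $F(U)$. Away from the origin its points are regular, by Lemma \ref{ax}(1). On this surface $x$ is a tangent vector, $U=0$ and $|\nabla U|=1$. Therefore
\[
\dot U=0,\qquad\partial_\nu\dot U=D^2U\,x\cdot\nabla U=\tfrac12\,x\cdot\nabla|\nabla U|^2=0 .
\]
As $\dot U$ is an analytic solution of \eqref{lin} with zero Cauchy data, it vanishes near the surface.
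\end{proof}

\section{An estimate for even minimizers}\label{even}

In this section $n=3$, $1<p\le2$, and $u\in\M$ is even in $x_3$. Integrals are taken over $\{x_3>0\}$. We set
\[
a=p\,q^{p-2}(\partial_3u)^2 ,
\]
with $a=0$ where $q=0$. By Theorem \ref{DP}(1), $0\le a\le C(p)$.

\begin{lem}\label{cut}
Let $s\ge0$ be Lipschitz and compactly supported in $\{x_3\ge0\}$, with $1+\partial_3s>0$ a.e. Then
\begin{equation}\label{cutineq}
\int_{\{0<x_3<s(x',0)\}}a\,dx\le\frac12\int a(x+s(x)e_3)\,|\nabla s(x)|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(x)=x+s(x)e_3$ and $\mathcal R=\{0<x_3<s(x',0)\}$. The map $\Phi$ sends the upper half-space bijectively onto $\{x_3>s(x',0)\}$, and preimages of null sets are null. We define $v=u\circ\Phi$ for $x_3>0$ and extend it evenly. Since $u$ is even, $v$ is a competitor for $u$.

We have $\nabla v=(\nabla u)\circ\Phi+((\partial_3u)\circ\Phi)\nabla s$. Since $t\mapsto t^{p/2}$ is concave,
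\[
|\nabla v|^p+k\chi_{\{v>0\}}\le(E\circ\Phi)(1+\partial_3s)+(T\circ\Phi)\cdot\nabla s+\tfrac12(a\circ\Phi)|\nabla s|^2 ,
\]
where $E$ is as in \eqref{inner} and $T=p\,q^{p-2}\partial_3u\,\nabla u-Ee_3$. By a change of variables, the first term contributes the energy of $u$ minus $\int_{\mathcal R}E$.

By \eqref{inner}, the bounded field $T$ is divergence free in $\R^3$. If $T$ were smooth, we would have
\[
(T\circ\Phi)\cdot\nabla s=\operatorname{div}\int_0^{s(x)}T(x+te_3)\,dt .
\]
So, by mollifying $T$ and using dominated convergence,
\[
\int(T\circ\Phi)\cdot\nabla s\,dx=-\int_{\mathcal R}T\cdot e_3\,dx=\int_{\mathcal R}(E-a)\,dx .
\]
We add the three contributions and use the minimality of $u$.
\end{proof}

\begin{prop}\label{slab}
There is $C=C(p)$ such that, for every $\sigma>0$,
\begin{equation}\label{slabineq}
\int_{\R^2\times(0,\sigma)}q^{p-2}(\partial_3u)^2\,dx\le C\sigma^3 .
\end{equation}
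\end{prop}

\begin{proof}
It is enough to prove the bound on $\{|x'|<1\}\times(0,\sigma)$ for $\sigma\le1$. Indeed, we can then apply it to $u(Rx)/R$ and let $R\to\infty$. Let $\eta(x')$ be a smooth cutoff with $0\le\eta\le1$, equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$.

\smallskip
{\it Step I. Choice of the competitor.} For $0<\sigma\le1$ we use Lemma \ref{cut} with
\[
s(x)=\sqrt{x_3^2+\sigma^2\eta^2}-x_3 .
\]
This function is not compactly supported, but $s+|\nabla s|=O(1/x_3)$. So the error caused by cutting it off at height $L$ tends to zero as $L\to\infty$. We take $x_3+s$ as the new vertical variable in the right hand side of \eqref{cutineq}, and obtain
\begin{equation}\label{one}
0\le\int a\,K\Big(\frac{\sigma\eta}{x_3}\Big)dx+\frac{\sigma^4}2\int_{\{x_3>\sigma\eta\}}\frac{a\,\eta^2|\nabla\eta|^2}{x_3\sqrt{x_3^2-\sigma^2\eta^2}}\,dx ,
\end{equation}
where
\[
K(t)=\frac{(1-\sqrt{1-t^2})^2}{2\sqrt{1-t^2}}\quad\text{for }0\le t<1,\qquad K(t)=-1\quad\text{for }t>1 .
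\]

\smallskip
{\it Step II. The cancellation.} With $t=\sin\phi$ we compute
\[
\int_0^1\frac{K(t)}{t^4}\,dt=\int_0^{\pi/2}\frac{d\phi}{2(1+\cos\phi)^2}=\frac13=-\int_1^\infty\frac{K(t)}{t^4}\,dt .
\]
Hence $\Lambda(t):=\int_0^tK(\xi)\xi^{-4}d\xi$ satisfies
\[
0\le\Lambda(t)\le Ct\quad\text{for }t\le1,\qquad\Lambda(t)=\frac1{3t^3}\quad\text{for }t\ge1 .
\]
We define
\[
I(\sigma)=\int a\,\frac{\eta^3}{x_3^3}\,\Lambda\Big(\frac{\sigma\eta}{x_3}\Big)dx .
\]
Since $a$ is bounded, $I$ is locally bounded on $(0,1]$ and $I(1)\le C$. Moreover,
\begin{equation}\label{lower}
\int_{\{x_3<\sigma\eta\}}a\,dx\le\min\{3\sigma^3I(\sigma),\,C\sigma\}.
\end{equation}
We multiply \eqref{one} by $\sigma^{-4}$ and integrate over $(\sigma_1,1)$. By Fubini's theorem the first term gives $I(1)-I(\sigma_1)$. In the second term we use
\[
\int_0^{\min\{1,x_3/\eta\}}\frac{\eta\,d\sigma}{\sqrt{x_3^2-\sigma^2\eta^2}}\le\frac\pi2\min\Big\{1,\frac\eta{x_3}\Big\}.
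\]
The region $\{x_3>\eta\}$ then contributes a bounded amount, and we arrive at
\begin{equation}\label{mono}
I(\sigma_1)\le C+C\int_{\{\sigma_1\eta<x_3<\eta\}}a\,\frac\eta{x_3}\,dx .
\end{equation}

\smallskip
{\it Step III. Absorption.} Fix $\sigma_0>0$, and let $I^*=\sup_{[\sigma_0,1]}I<\infty$. We split the integral in \eqref{mono} into the regions $2^{-j-1}\eta<x_3<2^{-j}\eta$, with $2^{-j}>\sigma_1$. By \eqref{lower}, for every $\sigma_1\in[\sigma_0,1]$ and every integer $j_0\ge0$,
\[
I(\sigma_1)\le C+C\sum_{j\ge0}\min\{4^{-j}I^*,1\}\le C(1+j_0)+C4^{-j_0}I^* .
\]
Taking $j_0$ large, depending only on $p$, we get $I^*\le C$ independently of $\sigma_0$. Now \eqref{lower} gives the result.
\end{proof}

\section{Regularity of the free boundary}\label{reg}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By Lemma \ref{ax}(1), singular points lie on the axis. Let the origin be one of them, and let $U$ be a blow up at the origin. By Propositions \ref{homog} and \ref{class}, $U$ is a half-plane solution or $U=U_{n,p}$. The first alternative is excluded because the origin is singular. So all blow ups coincide with $U_{n,p}$.

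Suppose that singular points $x_j\ne0$ converge to the origin. They lie on the axis, so $u(|x_j|x)/|x_j|$ has a free boundary point at $e_n$ or $-e_n$. These functions converge to $U_{n,p}$, which vanishes near $\pm e_n$. This contradicts Theorem \ref{DP}(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
If there were a singular point, $U_{n,p}$ would be a minimizer, by Theorems \ref{main2} and \ref{DP}(2). This contradicts Proposition \ref{unst}. So all free boundary points are regular, and $F(u)$ is analytic by Theorem \ref{DP}(3).

If $u$ is entire, its blow downs at a point of the axis are axially symmetric minimizers. Hence they have no singular points, and Lemma \ref{down} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Let $u\in\M$ be even in $x_3$, and let $\Pi=\{x_3=0\}$. Let $U=\lim u(R_jx)/R_j$ be a blow down. Then $U\in\M$ is even and $0\in F(U)$. We show that $U$ does not depend on $x_3$.

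\smallskip
{\it Step I. Cauchy data on the plane.} Let $G(u)$ be the set of points of $\Pi$ where $u>0$ and $\nabla u\ne0$. Near such points $u$ is smooth, and $\partial_3u=0$ on $\Pi$. We divide \eqref{slabineq} by $\sigma^3$ and let $\sigma\to0$. Fatou's lemma gives
\[
\int_{G(u)}q^{p-2}(\partial_{33}u)^2\,dx'<\infty .
\]
This integral is scale invariant. If $H\subset G(U)$ is compact, then $0\notin H$, so the integral over $R_jH$ tends to zero. Since the convergence to $U$ is smooth near $H$, we get $\partial_{33}U=0$ on $G(U)$.

Thus $\partial_3U$ solves \eqref{lin} with zero Cauchy data on $G(U)$. By analyticity, it vanishes on every component of $\{U>0,\ \nabla U\ne0\}$ which meets $\Pi$. In such a component, $U$ and $\nabla U$ are constant along vertical segments, so a vertical line cannot leave it. Writing $V=U(\cdot,0)$, we conclude that
\begin{equation}\label{cyl}
U(x',x_3)=V(x')\qquad\text{on }G(U)\times\R .
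\end{equation}

\smallskip
{\it Step II. Critical points.} In the planar set $\{V>0\}$ the function $V$ is $C^1$, and by \eqref{cyl} it is $p$-harmonic wherever $\nabla V\neq0$. So it is a viscosity solution, a notion which only involves test functions with nonvanishing gradient. By \cite{JLM} it is a weak solution in all of $\{V>0\}$.

Since $V(0)=0$, $V$ is not constant on any component of $\{V>0\}$. By \cite{AS} its critical points are isolated. By continuity, \eqref{cyl} then holds on $\overline{\{V>0\}}\times\R$. In particular, $\{V>0\}\times\R$ is a union of components of $\{U>0\}$.

\smallskip
{\it Step III. Conclusion.} Any other component of $\{U>0\}$ would miss $\Pi$, and so lie in a half-space. This is excluded by Lemma \ref{PL}(1). Hence $U=V(x')$ in $\R^3$. By Lemma \ref{down}, $U$ is a half-plane solution, and then so is $u$.

Finally, if $u$ is an even minimizer in a domain, its blow ups at points of $F(u)\cap\Pi$ are even entire minimizers. So these points are regular.
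\end{proof}

\section{Some applications}\label{appl}

We first return to the problem with variable exponent and right hand side.

\begin{thm}\label{var}
Let $u\in W^{1,p(\cdot)}(\Omega)\cap L^\infty(\Omega)$ be a nonnegative local minimizer of \eqref{Jx}, and let $x_0\in F(u)$. Assume one of the following:
\begin{enumerate}
\item $3\le n\le5$ and $u$ is axially symmetric;
\item $n=3$, $u$ is even with respect to a plane through $x_0$, and $p(x_0)\le2$.
\end{enumerate}
Then $F(u)$ is $C^{1,\alpha}$ in a neighborhood of $x_0$.
\end{thm}

\begin{proof}
By \cite[Section 3]{LW}, $u$ is Lipschitz and nondegenerate near $x_0$, and its blow ups at $x_0$ minimize \eqref{Jx} with $p$ and $\lambda$ frozen at $x_0$ and $f=0$. (For $f\equiv0$ see also \cite[Section 7]{FMW}.) So each blow up has the form $g(x_0)U$, with $U\in\mathcal M_{p(x_0)}$ and $0\in F(U)$.

In case (1), $U$ is axially symmetric if $x_0$ lies on the axis, and depends on two variables otherwise. In case (2), $U$ is even. By Theorem \ref{main1}, Lemma \ref{down} or Theorem \ref{main3}, $U$ is a half-plane solution.

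By nondegeneracy, the rescalings of $u$ are therefore arbitrarily flat at suitable small scales. At those scales the rescaled $\nabla p$, $f$ and H\"older seminorm of $g$ are arbitrarily small. Since $u$ is a viscosity solution of \eqref{fb} by \cite[Proposition 8.1]{FL2}, we conclude as in the proof of that proposition, using that flat free boundaries are $C^{1,\alpha}$ \cite[Theorem 1.1]{FL1}.
\end{proof}

Symmetric data always admit a symmetric minimizer, so Theorem \ref{main1} produces classical solutions.

\begin{cor}
Let $1<p<\infty$ and $3\le n\le5$. Let $\Omega$ be a bounded axially symmetric domain, and let $\varphi\in W^{1,p}(\Omega)$ be nonnegative and axially symmetric. Then $J$ has a minimizer in $\varphi+W^{1,p}_0(\Omega)$ whose free boundary is analytic in $\Omega$.
\end{cor}

\begin{proof}
The minimizers are nonnegative and form a nonempty compact subset of $L^p(\Omega)$. This set is closed under taking the maximum of two elements, because
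\[
J(\max\{u,v\})+J(\min\{u,v\})=J(u)+J(v).
\]
So the minimizer with the largest integral lies above all the others. It is therefore unique, and hence axially symmetric. Theorem \ref{main1} applies to it.
\end{proof}

Our last application involves no symmetry assumption.

\begin{cor}
Let $1<p\le2$. Let $u\ge0$ minimize $J$ in $B_1\cap\{x_3>0\}\subset\R^3$, with prescribed values on the spherical part of the boundary only. Then $F(u)$ is analytic up to the wall $B_1\cap\{x_3=0\}$, in a neighborhood of it, and meets the wall orthogonally.
\end{cor}

\begin{proof}
The even extension of $u$ is a minimizer in $B_1$, since each half of a competitor for it is a competitor for $u$. So Theorem \ref{main3} applies. The orthogonality follows from evenness.
\end{proof}

\appendix
\section{A Phragm\'en--Lindel\"of type result}\label{app}

\begin{lem}\label{PL}
Let $U\in\M$, and let $\mathcal C\subset\{x_n>0\}$ be a component of $\{U>0\}$. Then none of the following can occur:
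\begin{enumerate}
\item $U$ is even in $x_n$;
\item $U=c|x_n|$ in $\{x_n<0\}$, for some $c>0$;
\item $\mathcal C\subset\{x_n\ge c|x'|\}$, for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $W=U\chi_{\mathcal C}$ is Lipschitz and vanishes on $\{x_n\le0\}$. So $\alpha=\sup_{\mathcal C}W/x_n$ is positive and finite. Choose $y_j=(y_j',r_j)\in\mathcal C$ with $W(y_j)/r_j\to\alpha$, and set
\[
W_j(x)=\frac{W((y_j',0)+r_jx)}{r_j},\qquad U_j(x)=\frac{U((y_j',0)+r_jx)}{r_j}.
\]
Each $U_j$ has a free boundary point in $\overline{B_1(e_n)}$. Along a subsequence, $U_j\to U_\infty\in\M$ and $W_j\to W_\infty\le U_\infty$.

The function $W_\infty$ is $p$-harmonic where it is positive. It satisfies $W_\infty\le\alpha x_n^+$, with equality at $e_n$. By the strong comparison principle, the set where equality holds is open in $\{x_n>0\}$. Since it is also closed, $W_\infty=\alpha x_n^+$.

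In cases (1) and (2) it follows that $U_\infty>0$ outside $\{x_n=0\}$. This contradicts the density estimate in Theorem \ref{DP}(1). In case (3) we have $|y_j'|\le r_j/c$. So $W_\infty$ vanishes outside a translate of the cone $\{x_n\ge c|x'|\}$, again a contradiction.
\end{proof}

\end{document}
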